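# Howe duality for exceptional theta correspondences over local fields of positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Howe duality for the dual pairs $G_2\times PGSp_6\subset E_7$ and $G_2\times(PGL_3\rtimes\mathbb Z/2)\subset E_6\rtimes \mathbb Z/2$ over every local field of positive characteristic, including characteristics 2 and 3. We deduce it from the theorem of Gan and Savin in characteristic zero, by the method of close fields. The main step is a general criterion under which the restriction of a representation to a pair of commuting subgroups is the same over close fields.

**Résumé.** Nous établissons la dualité de Howe pour deux paires duales exceptionnelles sur tout corps local de caractéristique positive, grâce à un critère général de comparaison des lois de branchement sur des corps proches.

**Contents.** 1. Introduction. 2. Close local fields and commuting subgroups. 3. Immediate consequences. 4. Some results on the exceptional dual pairs. 5. Proof of Howe duality. 6. Appendix. 7. Bibliography.

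## 1. Introduction

Let $F$ be a non-archimedean local field whose residue field has $q$ elements. Let $G$ be the split group of type $G_2$, and let $(E,G')$ be one of the pairs
$$(E_7,\ PGSp_6),\qquad (E_6\rtimes\mathbb Z/2,\ PGL_3\rtimes \mathbb Z/2),$$
where $E_6$ and $E_7$ are split and adjoint. Then $G\times G'$ is a dual pair in $E$.

Let $\Pi$ be the *minimal representation* of $E(F)$ ([KS], [GS1]). It is the irreducible unramified representation whose Satake parameter is the image of $\mathrm{diag}(q^{1/2},q^{-1/2})$ under the subregular $SL_2$ of the dual group. In the second case we let $\mathbb Z/2$ fix the spherical vector. For irreducible smooth complex representations $\pi$ of $G(F)$ and $\sigma$ of $G'(F)$, put
$$m(\pi,\sigma)=\dim \mathrm{Hom}_{G(F)\times G'(F)}(\Pi,\pi\otimes\sigma),$$
$$\Theta(\pi)=(\Pi\otimes\pi^\vee)_{G(F)},\qquad \Theta(\sigma)=(\Pi\otimes\sigma^\vee)_{G'(F)}.$$

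**Theorem 1.1.** *Suppose that $F$ has characteristic $p>0$.*

*a) We have $m(\pi,\sigma)\le 1$ for all $\pi$ and $\sigma$.*

*b) If $m(\pi,\sigma)=m(\pi',\sigma')=1$, then $\pi\simeq\pi'$ if and only if $\sigma\simeq\sigma'$.*

*c) The representations $\Theta(\pi)$ and $\Theta(\sigma)$ have finite length. Each of them is zero or has a unique irreducible quotient.*

In characteristic zero this is the Howe duality theorem of Gan and Savin [GS2], on which their local Langlands correspondence for $G_2$ is built [GS3]. As far as we know, it was open in every positive characteristic. Their analysis uses Fourier coefficients indexed by étale cubic algebras. In characteristics 2 and 3 there are infinitely many such algebras, and inseparable ones appear too.

We follow instead the strategy by which Badulescu [Ba] obtained the Jacquet–Langlands correspondence in positive characteristic. We approximate $F$ by fields $F_i$ of characteristic zero and consider the diagram
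$$\begin{matrix}\mathrm{Irr}\,G(F_i)&\longleftrightarrow&\mathrm{Irr}\,G'(F_i)\\ \uparrow&&\uparrow\\ \mathrm{Irr}\,G(F)&\cdots\cdots&\mathrm{Irr}\,G'(F).\end{matrix}$$
The top line is the correspondence of [GS2]. The vertical arrows $\pi\mapsto\pi_i$ and $\sigma\mapsto\sigma_i$ come from Kazhdan's isomorphisms of Hecke algebras [Ka]. The minimal representation $\Pi_i$ of $E(F_i)$ is obtained from $\Pi$ in the same way. Two difficulties arise:

- For a given $i$, Kazhdan's isomorphism identifies $\Pi$ and $\Pi_i$ only up to a finite level. A homomorphism $\Pi\to\pi\otimes\sigma$ involves vectors of every level. Taking $i$ larger changes the representation, so we need a bound on the relevant levels that does not depend on $i$.
- Even with generators of bounded level on both sides, we must show that they satisfy the same relations under $G\times G'$. These relations are not confined to bounded level.

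For the first difficulty, we attach to a vector of high level a *symbol* in the dual of the Lie algebra of $E$. If the vector has a nonzero component of low level for $G$, a geometric property of the pair allows an element of $G'$ to lower its level. This property has to be checked over $F$ only. By compactness it then holds to a finite precision, which $F_i$ shares. For the second difficulty, we observe that relations are determined by matrix coefficients, and that Kazhdan's isomorphism preserves a matrix coefficient on the whole group at once. We obtain in particular $\Theta(\pi_i)\simeq\Theta(\pi)_i$ for large $i$.

The closest earlier work is that of Aizenbud, Avni and Gourevitch [AAG]. They compare multiplicities over close fields for certain spherical pairs, using a Cartan decomposition of the homogeneous space, and uniform finite generation is central there too. Their method does not apply here, since $G\times G'$ is not spherical in $E$. For other recent uses of close fields, see [BI] and [Kr].

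Our lowering of the level adapts two classical ideas: Howe's observation that deep $K$-types are nearly nilpotent [Ho], and the descent of Moy and Prasad [MP]. Its conclusion is an analogue of the lattice model theorem for the Weil representation [Wa]. The spaces of decomposable elements of trace zero used in Section 4 already appear in the work of Magaard and Savin [MS].

We do not treat the third pair of [GS2], which is not split. We therefore do not obtain the dichotomy theorem of that paper, nor the local Langlands correspondence for $G_2$.

Section 2 proves the general comparison theorem, and Section 3 draws its consequences for multiplicities and theta lifts. Section 4 verifies its hypotheses for our two pairs. Theorem 1.1 is proved in Section 5. The appendix describes the quadratic equations that we use.

## 2. Close local fields and commuting subgroups

### 2.1. Preliminaries on close fields

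From now on $F=k((\varpi))$ and $O=k[[\varpi]]$, with $k$ finite of characteristic $p$. For $i\ge1$, let $O_i=W(k)[\varpi_i]$ with $\varpi_i^i=p$, and let $F_i$ be its field of fractions. For $c\le i$ we identify $O_i/\varpi_i^c$ with $O/\varpi^c$, sending $\varpi_i$ to $\varpi$.

Fix a character $\psi$ of $F$ that is trivial on $O$ but not on $\varpi^{-1}O$. Choose characters $\psi_i$ of $F_i/O_i$ that agree with $\psi$ on $\varpi^{-i}O/O$. When only one of these fields is involved, we omit the index $i$.

A *split group* will mean a group $A=A^\circ\rtimes\Gamma$ over $\mathbb Z$. Here $A^\circ$ is split connected reductive with a chosen split maximal torus, and $\Gamma$ is a finite group of automorphisms preserving that torus. For $n\geq1$, let $K_n(A)$ be the kernel of $A(O)\to A(O/\varpi^n)$. Let $e_n(A)$ be its idempotent and $\mathcal H_n(A)$ its Hecke algebra. This algebra is spanned by the elements $t_g=e_n(A)\,\delta_g\,e_n(A)$.

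We say that $g\in A(F)$ and $g_i\in A(F_i)$ are *$n$-close* if
$$g=k\,\lambda(\varpi)\,k',\qquad g_i=k_i\,\lambda(\varpi_i)\,k_i',$$
where $\lambda$ is a cocharacter of the torus, $k,k'\in A(O)$, $k_i,k'_i\in A(O_i)$, and $k\equiv k_i$, $k'\equiv k'_i$ modulo $\varpi^n$. By the Cartan decomposition, every $g$ is $n$-close to some $g_i$ when $i\ge n$. Closeness is preserved by inversion, and by homomorphisms over $\mathbb Z$ that respect the tori.

**Theorem 2.1** ([Ka], Theorem A). *Fix $n$. For large $i$ there is an isomorphism from the algebra $\mathcal H_n(A)$ over $F$ to the algebra $\mathcal H_n(A)$ over $F_i$ that sends $t_g$ to $t_{g_i}$ whenever $g$ and $g_i$ are $n$-close.*

**Theorem 2.2** ([Be], §3). *Every smooth representation of $A(F)$, or of $A(F_i)$, is canonically the direct sum of one generated by its $K_n(A)$-fixed vectors and one with no nonzero such vector. On representations of the first kind, taking $K_n(A)$-fixed vectors is an equivalence with the category of $\mathcal H_n(A)$-modules. The algebra $\mathcal H_n(A)$ is a finite module over a finitely generated central subalgebra.*

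The references treat connected groups. The general case follows because $\mathcal H_n(A)=\mathcal H_n(A^\circ)\rtimes\Gamma$ and all the constructions commute with $\Gamma$.

Thus a representation $\tau$ of $A(F)$ generated by its $K_n(A)$-fixed vectors has a *transfer* $\tau_i$ to $A(F_i)$, for large $i$. Transfer is an equivalence of categories, and it commutes with contragredients of irreducible representations. For $N\ge n$, the isomorphism of level $N$ induces that of level $n$. Hence, for fixed $N\geq n$ and large $i$, we may identify the $K_N(A)$-fixed vectors of $\tau$ and $\tau_i$.

If $\tau$ is irreducible and $v\in\tau$, $v'\in\tau^\vee$ are fixed by $K_N(A)$, then
$$\langle\tau(g)v,v'\rangle=\langle\tau_i(g_i)v,v'\rangle\qquad\text{for all $N$-close } g,\ g_i.\tag{2.1}$$
No bound on $g$ is needed in this formula.

### 2.2. Symbols

In Sections 2 and 3, $E$, $G$ and $G'$ are arbitrary split groups. We set $H=G\times G'$ and fix a homomorphism $H\to E$ over $\mathbb Z$ that respects the tori. We write $K_n=K_n(E)$. Let $T\subset B$ be the chosen torus and a Borel subgroup of $E^\circ$. Let $\mathfrak e,\mathfrak b,\mathfrak t,\mathfrak g$ be the Lie algebras of $E,B,T,G$, and let $e_\gamma$ be the root vectors of a Chevalley basis. The group $E$ acts on $\mathfrak e^*$ by the coadjoint action.

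For $n\ge 2c\ge2$, the group $K_{n-c}/K_n$ is canonically isomorphic to $\varpi^{n-c}\mathfrak e(O)/\varpi^n\mathfrak e(O)$. Its characters are
$$\chi_\xi(X)=\psi(\varpi^{-n}\xi(X)),\qquad \xi\in\mathfrak e^*(O/\varpi^c).$$
Let $\Pi$ be an irreducible representation of $E(F)$ or of $E(F_i)$. We call $\xi$ a *symbol of $\Pi$ of type $(n,c)$* if $\chi_\xi$ occurs in $\Pi^{K_n}$. The set of these symbols is stable under $E(O)$.

**Lemma 2.3.** *Suppose that $\Pi^{K_m}\ne0$ and $n-c\ge m$. Then every symbol of type $(n,c)$ vanishes on $\mathrm{Ad}(k)\mathfrak b$ for some $k\in E(O)$.*

**Proof.** The space $\Pi$ is spanned by the translates of $\Pi^{K_m}$. So the projection onto the $\chi_\xi$-eigenspace is nonzero on $g\Pi^{K_m}$ for some $g$. Hence $\chi_\xi$ is trivial on $K_{n-c}\cap gK_mg^{-1}$. Write $g=k\lambda(\varpi)k'$ with $\lambda$ antidominant. The intersection then contains $k(B\cap K_{n-c})k^{-1}$. ∎

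Let $\mathcal Q$ be a set of homogeneous polynomials on $\mathfrak e^*$ with integer coefficients. We say that $\Pi$ *satisfies $\mathcal Q$* if $f(\xi)=0$ in $O/\varpi^c$ for every $f\in\mathcal Q$ and every symbol $\xi$ of every type $(n,c)$.

Let $Z$ be the set of $x\in\mathfrak e^*(F)$ with the following two properties:

- $x$ vanishes on the Lie algebra of some Borel subgroup defined over $F$;
- $f(gx)=0$ for all $f\in\mathcal Q$ and all $g\in E^\circ(\bar F)$.

The set $Z$ is stable under $E^\circ(F)$. It is closed, because the flag variety over $F$ is compact. Our geometric hypothesis concerns the field $F$ alone:

**(C)** *If $x\in Z$ and $x|_{\mathfrak g}=0$, then $0$ lies in the closure of $G'(F)\,x$.*

### 2.3. A uniform bound on the level

Let $Z_c$ be the set of $\xi\in\mathfrak e^*(O/\varpi^c)$ that vanish on $\mathrm{Ad}(k)\mathfrak b$ for some $k\in E(O/\varpi^c)$, and that satisfy $f(k'\xi)=0$ for all $f\in\mathcal Q$ and $k'\in E^\circ(O/\varpi^c)$. This finite set is the same for $F$ and for $F_i$ when $i\ge c$.

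**Lemma 2.4.** *Assume* (C). *There is an integer $c\geq1$ with the following property. For every $\xi\in Z_c$ with $\xi|_{\mathfrak g}=0$, there are $k\in G'(O/\varpi^c)$ and a cocharacter $\lambda$ of the torus of $G'$ such that $\langle\gamma,\lambda\rangle<c$ for every root $\gamma$ of $E$, and*
$$(k\xi)|_{\mathfrak t}\equiv0 \pmod\varpi,\qquad (k\xi)(e_\gamma)\equiv0\pmod{\varpi^{1+\langle\gamma,\lambda\rangle}}\quad\text{whenever }\langle\gamma,\lambda\rangle\ge0.\tag{2.2}$$

**Proof.** Let $Y_c\subset\mathfrak e^*(O)$ be the inverse image of $\{\xi\in Z_c:\xi|_{\mathfrak g}=0\}$. These compact sets decrease with $c$. Their intersection $Y$ is contained in $Z$, because $E(O)$ is compact and $E^\circ(O)$ is Zariski dense in $E^\circ$.

Let $x\in Y$. By (C) and the Cartan decomposition of $G'(F)$, there are $\lambda$ and $k\in G'(O)$ with $\lambda(\varpi)kx\in\varpi\mathfrak e^*(O)$. This is an open condition on $x$, and it is equivalent to (2.2). Finitely many of these open sets cover $Y$, so they cover $Y_c$ for large $c$. It remains to take $c$ larger than the finitely many integers $\langle\gamma,\lambda\rangle$ that occur. ∎

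We fix such a $c$.

**Proposition 2.5.** *Assume* (C). *Let $\Pi$ be an irreducible representation of $E(F)$, or of $E(F_i)$ with $i\ge c$. Suppose that $\Pi$ satisfies $\mathcal Q$ and that $\Pi^{K_m}\neq0$. Put $N=m+2c$. Then $\Pi^{K_m(G)}$ is generated, as a representation of $G'$, by the finite-dimensional space $e_m(G)\Pi^{K_N}$.*

**Proof.** Put $e=e_m(G)$, and let $n>N$. It is enough to show that $e\Pi^{K_n}$ lies in the span of the $G'$-translates of $e\Pi^{K_{n-1}}$.

The space $\Pi^{K_n}$ is spanned by eigenvectors of $K_{n-c}$. Let $v$ be one, with symbol $\xi$. By Lemma 2.3 we have $\xi\in Z_c$. If $\xi|_{\mathfrak g}\ne0$, the subgroup $K_{n-c}(G)$ of $K_m(G)$ acts on $v$ by a nontrivial character, so $ev=0$.

Suppose that $\xi|_{\mathfrak g}=0$. Take $k$ and $\lambda$ as in Lemma 2.4, lift $k$ to $G'(O)$, and put $a=\lambda(\varpi)$. The vector $kv$ has symbol $k\xi$. The group $a^{-1}K_{n-1}a$ is generated by $T\cap K_{n-1}$ and the root elements
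$$x_\gamma(\varpi^{\,n-1-\langle\gamma,\lambda\rangle}t),\qquad t\in O.$$
All of these lie in $K_{n-c}$. Such a root element acts on $kv$ by the scalar
$$\psi\big(\varpi^{-1-\langle\gamma,\lambda\rangle}\,t\,(k\xi)(e_\gamma)\big),$$
which equals 1 by (2.2). The group $T\cap K_{n-1}$ acts trivially for the same reason.

Hence $v'=akv$ is fixed by $K_{n-1}$. Since $G'$ commutes with $e$, we get $ev=(ak)^{-1}ev'$. ∎

The integer $N$ does not depend on $i$, although the proposition controls vectors of level far beyond $i$.

### 2.4. The comparison

**Theorem 2.6.** *Assume* (C). *Let $\Pi$ be an irreducible representation of $E(F)$ such that $\Pi_i$ and $\Pi_i^\vee$ satisfy $\mathcal Q$ for all large $i$. Then $\Pi$ and $\Pi^\vee$ satisfy $\mathcal Q$. Moreover, for each $m$ and all large $i$, there is an isomorphism of $\mathcal H_m(H)$-modules*
$$\Pi^{K_m(H)}\simeq\Pi_i^{K_m(H)}.$$

**Proof.** For fixed $n$ and large $i$, the spaces $\Pi^{K_n}$ and $\Pi_i^{K_n}$ are the same representation of $E(O/\varpi^n)$. So $\Pi$ satisfies $\mathcal Q$, and likewise $\Pi^\vee$.

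The second assertion for $m$ implies it for smaller integers, so we may assume $\Pi^{K_m}\ne0$. Put $N=m+2c$. Take $i\ge c$ large enough for Theorem 2.1 to apply at level $N$ to both $E$ and $H$. Write $\mathcal H=\mathcal H_N(H)$ and $e=e_m(H)\in\mathcal H$. By Proposition 2.5, the maps
$$\Phi:e\mathcal H\otimes\Pi^{K_N}\to\Pi^{K_m(H)},\qquad \Phi':e\mathcal H\otimes(\Pi^\vee)^{K_N}\to(\Pi^\vee)^{K_m(H)},$$
given by the action of $\mathcal H$, are surjective. So are the corresponding maps $\Phi_i$ and $\Phi'_i$ over $F_i$, whose sources we identify with those of $\Phi$ and $\Phi'$.

A vector of $\Pi^{K_m(H)}$ orthogonal to $(\Pi^\vee)^{K_m(H)}$ is zero. Therefore $\ker\Phi$ is the left kernel of the bilinear form
$$\big\langle\Phi(f\otimes v),\Phi'(f'\otimes v')\big\rangle=\big\langle\Pi(\check f'*f)v,v'\big\rangle,\qquad \check f'(h)=f'(h^{-1}).$$
The same description holds for $\ker\Phi_i$.

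These two bilinear forms are equal. Indeed, the product $\check f'*f$ is the same over both fields by Theorem 2.1. It is a linear combination of elements $t_h$. If $h$ and $h_i$ are $N$-close in $H$, their images are $N$-close in $E$, and (2.1) gives
$$\langle\Pi(t_h)v,v'\rangle=\langle\Pi(h)v,v'\rangle=\langle\Pi_i(h_i)v,v'\rangle=\langle\Pi_i(t_{h_i})v,v'\rangle.$$

Thus $\ker\Phi=\ker\Phi_i$. Both maps are linear over $e\mathcal He=\mathcal H_m(H)$, and the theorem follows. ∎

## 3. Immediate consequences

We keep the hypotheses of Theorem 2.6, and define $\Theta(\pi)$ and $\Theta(\sigma)$ as in the introduction.

**Theorem 3.1.** *Let $\pi$ and $\sigma$ be irreducible representations of $G(F)$ and $G'(F)$.*

*a) For large $i$ and all $j\ge0$,*
$$\mathrm{Ext}^j_{H(F)}(\Pi,\pi\otimes\sigma)\simeq\mathrm{Ext}^j_{H(F_i)}(\Pi_i,\pi_i\otimes\sigma_i).$$

*b) The representation $\Theta(\pi)$ is finitely generated, and $\Theta(\pi_i)\simeq\Theta(\pi)_i$ for large $i$.*

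*c) The representation $\Theta(\sigma)$ is admissible.*

**Proof.** Choose $m$ such that $\Pi$, $\pi$ and $\sigma$ have nonzero fixed vectors of level $m$.

a) By Theorem 2.2, both sides may be computed in the category of $\mathcal H_m(H)$-modules. Apply Theorem 2.6.

b) By Theorem 2.2, for every $n\ge m$ we have
$$\Theta(\pi)=(\pi^\vee)^{K_n(G)}\otimes_{\mathcal H_n(G)}\Pi^{K_n(G)}.$$
Take $n=m$. Proposition 2.5 shows that $\Theta(\pi)$ is generated by finitely many $K_N(G')$-fixed vectors, where $N=m+2c$. The same holds for $\Theta(\pi_i)$, with the same $N$. Now take $n=N$ and pass to $K_N(G')$-fixed vectors. Theorem 2.6 at level $N$ identifies the two resulting modules.

c) For $n\geq m$, the dual of $\Theta(\sigma)^{K_n(G)}$ is $\mathrm{Hom}_{G'(F)}(\Pi^{K_n(G)},\sigma)$. This space is finite-dimensional, because $\Pi^{K_n(G)}$ is finitely generated and $\sigma$ is admissible. ∎

## 4. Some results on the exceptional dual pairs

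### 4.1. The structure of the pairs

We return to the two pairs of the introduction. We recall their structure, for which see [MS] and [GS2]. The embeddings come from folding simply laced subsystems, and they are defined over $\mathbb Z$.

Let $S\subset T$ be the maximal torus of $G$, and let $L$ be its centralizer in $E^\circ$. The weights of $S$ in $\mathfrak e^*$ are $0$ and the roots of $G$. For a long root, the weight space has dimension one and is dual to a root space of $\mathfrak g$. Let $\alpha$ be the highest short root, and put $J=\mathfrak e^*_\alpha$.

- **Type $E_7$.** The derived group of $L$ is the image of $SL(V)$, with $\dim V=6$. We have $J=\Lambda^2V$ and $\mathfrak e^*_{-\alpha}=\Lambda^2V^*$. The group $G'$ is the image of the group $Sp(V,\omega)$. The root vector of $\mathfrak g$ of weight $-\alpha$, viewed as a linear form on $J$, is $\omega$.
- **Type $E_6$.** The derived group of $L$ is the image of $SL(V_1)\times SL(V_2)$, where $V_1=V_2=V$ has dimension 3. We have $J=V_1\otimes V_2^*$. The group $G'^\circ$ is the image of the diagonal $SL(V)$. The root vector of $\mathfrak g$ of weight $-\alpha$ is the trace form on $J$.

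Images are meant in the sense of algebraic groups. In both cases we write $J_0$ for the kernel of the linear form just described.

A *natural module* $U$ will mean $V$ in type $E_7$, and either $V_1$ or $V_2^*$ in type $E_6$. A nonzero decomposable element of $J$ has a *support* in $U$. The support is a plane in type $E_7$ and a line in type $E_6$. For $b\in J$, let $b^\#$ be the family of Pfaffians of order 4 of $b$ in type $E_7$, and its adjugate in type $E_6$. Then $b$ is decomposable if and only if $b^\#=0$. Also $b^{\#\#}=N(b)b$, where $N$ is the Pfaffian or the determinant.

The restriction of $x\in\mathfrak e^*$ to $\mathfrak{sl}(U)$ is an element $X\in\mathrm{End}(U)/(\text{scalars})$. In type $E_6$ there are two such elements, $X_1$ and $X_2$. The off-diagonal entries of these matrices are the root coordinates of $x$ of $S$-weight zero.

Let $\mathcal Q$ be the set of quadrics $q_\mu$ constructed in the appendix, and let $Z$ be the associated set.

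**Proposition 4.1.** *The minimal representation of $E(F_i)$ satisfies $\mathcal Q$.*

**Proposition 4.2.** *Condition* (C) *holds, whatever the characteristic of $F$.*

### 4.2. The symbols of the minimal representation

Let $R$ be an abelian unipotent radical of a maximal parabolic subgroup containing $T$. Its Levi subgroup has type $D_5$ in $E_6$ and type $E_6$ in $E_7$. Identify $R$ with its Lie algebra $\mathfrak r$, and regard $\mathfrak r^*$ as a sum of weight spaces of $\mathfrak e^*$. We use the following fact in characteristic zero:

*If $y\in\mathfrak r^*(F_i)$ and the minimal representation has nonzero $(R,\psi_i\circ y)$-coinvariants, then $y$ is zero or lies in the minimal coadjoint orbit.*

This is contained in [MS], Theorem 1.1. For all residue characteristics, it also follows from minimality [GS1] and the vanishing of degenerate Whittaker models outside the wave front set ([MW], and [Va] for $p=2$).

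**Proof of Proposition 4.1.** Let $v$ be a nonzero eigenvector with symbol $\xi$ of type $(n,c)$. A smooth representation of $R$ is the space of compactly supported sections of a sheaf on $\mathfrak r^*$, whose stalks are the twisted coinvariants. The section $v$ is nonzero at some point $y$. As $v$ is an eigenvector for $R\cap K_{n-c}$, we have $\varpi^ny\equiv\xi|_{\mathfrak r}\pmod{\varpi^c}$.

Choose two orthogonal roots of $R$, and let $-\mu$ be their sum. Then $q_\mu$ involves only coordinates on $\mathfrak r^*$. It vanishes at $\varpi^ny$ by the fact above, so $q_\mu(\xi)=0$. The set of symbols is stable under $E(O)$, and the Weyl group permutes the quadrics transitively up to sign. Hence all of them vanish at $\xi$. ∎

### 4.3. Elements of weight zero

**Lemma 4.3.** *Let $x\in Z$ be fixed by a subtorus of $T$, with centralizer $M$ in $E^\circ$. Then there is $l\in M(F)$ such that $l^{-1}x$ vanishes on the Lie algebra of a Borel subgroup containing $T$. In particular $Z\cap\mathfrak t^*=0$.*

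**Proof.** Choose a cocharacter $\nu$ of the subtorus whose centralizer is $M$. Let $MU_\nu$ be the associated parabolic subgroup. By the Bruhat decomposition, $x$ vanishes on $\mathrm{Ad}(ul)\mathfrak b_1$, where $u\in U_\nu(F)$, $l\in M(F)$, and $\mathfrak b_1$ belongs to a Borel subgroup containing $T$. Since $\nu(t)$ fixes $x$, we may replace $u$ by $\nu(t)u\nu(t)^{-1}$ and let $t$ tend to $0$. For the last assertion, take the subtorus to be $T$. ∎

**Lemma 4.4.** *If $x\in Z$ is fixed by $S$, then $0$ lies in the closure of $G'(F)x$.*

**Proof.** By Lemma 4.3, the class $X$ contains a nilpotent endomorphism defined over $F$, which we also denote by $X$. In type $E_6$ this applies to $X_1$ and $X_2$.

In type $E_7$, apply the quadrics (6.3) to all $SL(V)$-conjugates of $x$. They show that for every plane $A\subset V$, the map $A\to V/A$ induced by $X$ has rank at most one. This forces $X$ to have rank at most one. Otherwise, we find a plane violating the condition from a Jordan basis, with $Xv_j=v_{j-1}$ in each block:

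- if two blocks have size at least 2, take the span of their vectors $v_2$;
- if a block has size at least 4, take $\langle v_2,v_4\rangle$;
- if the type is $(3,1,1,1)$, take $\langle v_3,v_2+w\rangle$, with $w$ in a block of size one.

So $X=u\otimes\omega(w,\cdot)$ with $\omega(w,u)=0$. The vectors $u$ and $w$ lie in a Lagrangian subspace. Let $\lambda$ be a cocharacter of $Sp(V)$ with weight 1 on that subspace and weight $-1$ on a Lagrangian complement. Then $X$ has positive weight.

In type $E_6$, the quadrics (6.3) show that $X_1$ or $X_2$ is zero. The other is strictly triangular in some basis. So it has only positive weights for some cocharacter $\lambda$ of $G'$.

In both cases we may conjugate by $G'(F)$ and assume that $\lambda$ takes values in $T$. Then $\lim_{t\to0}\lambda(t)x$ exists and lies in $Z\cap\mathfrak t^*$, which is zero. ∎

### 4.4. The components of short weight

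Let $\mathrm{pr}:\mathfrak e^*\to J$ be the projection onto the weight $\alpha$.

**Lemma 4.5.** *Let $x\in Z$ with $x|_{\mathfrak g}=0$. Let $\Sigma$ be the span of the elements $\mathrm{pr}(gx)$ for $g\in G(F)$. Then $\Sigma\subset J_0$, and every element of $\Sigma$ is decomposable.*

**Proof.** The annihilator of $\mathfrak g$ is a $G$-module whose weights are $0$ and the short roots. Its weight space of weight $\alpha$ is $J_0$. Therefore the function $g\mapsto\mathrm{pr}(g^{-1}x)$ takes values in $J_0$, and it transforms on the right by $\alpha^{-1}$ under the negative Borel subgroup of $G$.

Let $\mathbb V$ be the Weyl module of $G$ of highest weight $\alpha$, and let $v_0$ be a lowest weight vector. The induced module of highest weight $\alpha$ is $\mathbb V^*$ ([Ja], II.2.13). So there is a linear map $f:\mathbb V\to J_0$, defined over $F$, with
$$f(gv_0)=\mathrm{pr}(g^{-1}x)\qquad\text{for all } g\in G(\bar F).$$

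The module $\mathbb V$ is the seven-dimensional space of split octonions of trace zero. Its norm form $\mathbf n$ is geometrically irreducible, and is invariant under no nonzero translation, even in characteristic 2. The orbit of $v_0$ has dimension 6, so it is dense in the cone $\mathbf n=0$.

Consider a quadric $q_\mu$ with $\mu|_S=2\alpha$. Each of its monomials either has both factors of weight $\alpha$, or has a factor of long weight. Monomials of the second kind vanish at $g^{-1}x$. Hence (6.1) gives $f(gv_0)^\#=0$ for all $g$. It follows that
$$f(v)^\#=\mathbf n(v)\,z\qquad(v\in\mathbb V)$$
for some constant $z$. As $\Sigma\subset f(\mathbb V)$, it suffices to prove that $z=0$.

Suppose that $z\ne0$, and work over $\bar F$. Then $\mathbf n$ is invariant under translation by $\ker f$, so $f$ is injective. On the other hand, all the elements $b$ with $b^\#\in\bar F^\times z$ lie in one subspace of dimension at most 6:

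- If $z^\#\ne0$, they lie on the line spanned by $z^\#$, because $b^{\#\#}=N(b)b$.
- If $z^\#=0$ in type $E_7$, they have rank 4. They lie in $\Lambda^2W$, where $W$ is the four-dimensional subspace determined by $z$.
- If $z^\#=0$ in type $E_6$, they have rank 2, with kernel and image determined by $z$. They lie in a space of dimension 4.

This subspace contains $f(v)$ whenever $\mathbf n(v)\neq0$, hence contains $f(\mathbb V)$. Since $\dim\mathbb V=7$, this is a contradiction. ∎

### 4.5. Proof of Proposition 4.2

Let $x\in Z$ with $x|_{\mathfrak g}=0$, and let $\Sigma$ be as in Lemma 4.5. The Weyl group of $G$ is transitive on the short roots. So each component of $x$ of short weight lies in a translate of $\Sigma$ by an element of $G(F)$. If $\Sigma=0$, then $x$ is fixed by $S$ and Lemma 4.4 applies.

Suppose that $\Sigma\ne0$. Replacing $x$ by a $G(F)$-conjugate changes neither $\Sigma$ nor the assertion to be proved. Since $G(F)$ is Zariski dense in $G$, we may assume that the components $a$ and $b$ of $x$ of weights $\alpha$ and $-\alpha$ are both nonzero.

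**Choice of a cocharacter.** In a linear space of matrices of rank at most one, the nonzero elements have a common image or a common kernel. In a linear space of decomposable bivectors, the supports contain a common line, or the space is $\Lambda^2W$ with $\dim W=3$. Since $\Sigma\subset J_0$, we are in one of three cases. In each we choose a cocharacter $\lambda$ of $G'$.

1. Type $E_6$, and $\Sigma\subset\mathrm{Hom}(V/W,W)$ for a proper nonzero subspace $W$. We give weight 1 to $W$ and weight 0 to a complement.
2. Type $E_7$, and $\Sigma=\Lambda^2W$ with $W$ Lagrangian. We give weight 1 to $W$ and weight $-1$ to a Lagrangian complement.
3. Type $E_7$, and $\Sigma\subset u\wedge u^\perp$. We choose $u'$ with $\omega(u,u')=1$, and give weights $1,0,-1$ to $u$, $\langle u,u'\rangle^\perp$, $u'$.

After conjugating by $G'(F)$, we may assume that $\lambda$ takes values in $T$. In each case $\Sigma$ is homogeneous, of some weight $d>0$. As $\lambda$ commutes with $G$, every component of $x$ of short $S$-weight has $\lambda$-weight $d$.

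**The component of $S$-weight zero.** Let $X^{(j)}$ be the part of $X$ of $\lambda$-weight $j$. We claim that $X^{(j)}=0$ for $j<0$.

Take a quadric $q_\mu$ as in (6.2). On elements whose components of long weight vanish, it is the sum of the bilinear form $\beta(a,X)$ displayed there and of a quadratic form in the components of short weight. Evaluate it at $l\lambda(t)x$, with $l\in L(\bar F)$. We get
$$\sum_j t^{\,d+j}\beta(la,lX^{(j)})+t^{2d}C(l)=0,$$
where $C(l)$ does not depend on $t$. Hence $\beta(la,lX^{(j)})=0$ for all $j<0$ and all $l$.

Let $P$ be the support of $a$ in a natural module $U$. These equations say that
$$X^{(j)}v\in P+\bar Fv\qquad\text{for every } v\notin P.$$
Since $\dim U/P\ge2$, the endomorphism $X^{(j)}$ preserves $P$ and acts on $U/P$ by a scalar. It is nilpotent, so its image lies in $P$.

In cases 1 and 2, $P$ lies in the highest weight space of $\lambda$ in $U$. An endomorphism of negative weight with image in $P$ is therefore zero.

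In case 3, $P$ lies in the sum of the weight spaces of weights $0$ and $1$. So $X^{(j)}$ vanishes on the weight spaces of weights $0$ and $-1$. Now apply the same argument to $-\alpha$, $b$ and $V^*$. The element $b$ is decomposable, by (6.1) for $-\alpha$, and it has weight 1. Hence its support annihilates $u$. The image of the transpose of $X^{(j)}$ lies in this support, so $X^{(j)}u=0$. This proves the claim.

**Conclusion.** All $\lambda$-weights of $x$ are now nonnegative, so $y=\lim_{t\to0}\lambda(t)x$ exists. It lies in $Z$, and it is fixed by $S$ because $d>0$. By Lemma 4.4, the closure of $G'(F)y$ contains $0$. This closure is contained in that of $G'(F)x$. ∎

## 5. Proof of Howe duality

Let $\Pi$ be the minimal representation of $E(F)$. The isomorphism of Theorem 2.1 matches the standard bases of the spherical Hecke algebras. In these bases the Satake transform depends only on $q$ and on the root datum. Hence $\Pi_i$ is the minimal representation of $E(F_i)$. It is self-dual, since its Satake parameter is conjugate to its inverse. By Propositions 4.1 and 4.2, the hypotheses of Theorem 2.6 hold.

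We use the result of Gan and Savin in the following form.

**Theorem 5.1** ([GS2]). *Assertions a) and b) of Theorem 1.1 hold over every non-archimedean local field of characteristic zero.*

Other normalizations of the minimal representation differ from ours by a character of $E(F_i)$, which does not affect this statement.

**Proof of a) and b).** Let $\pi,\pi',\sigma,\sigma'$ be given. By Theorem 3.1 a) with $j=0$, there is an $i$ such that
$$m(\pi,\sigma)=m(\pi_i,\sigma_i)\qquad\text{and}\qquad m(\pi',\sigma')=m(\pi'_i,\sigma'_i).$$
Transfer is an equivalence, so $\pi\simeq\pi'$ if and only if $\pi_i\simeq\pi'_i$, and likewise for $\sigma$ and $\sigma'$. Both assertions now follow from Theorem 5.1.

**Proof of c).** We have
$$m(\pi,\sigma)=\dim\mathrm{Hom}_{G'(F)}(\Theta(\pi),\sigma)=\dim\mathrm{Hom}_{G(F)}(\Theta(\sigma),\pi).$$
By a) and b), each of $\Theta(\pi)$ and $\Theta(\sigma)$ has at most one irreducible quotient, counted with multiplicity. It remains to prove that they have finite length.

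By Theorem 3.1 b), $\Theta(\pi)$ corresponds to a finitely generated $\mathcal H_N(G')$-module for some $N$. This module is finite over the central subalgebra of Theorem 2.2. Each maximal ideal in its support gives a simple quotient, and distinct ideals give non-isomorphic quotients. So the support has at most one point, and the module is finite-dimensional.

By Theorem 3.1 c) and Theorem 2.2, the subrepresentation of $\Theta(\sigma)$ generated by its $K_n(G)$-fixed vectors is a direct summand of finite length. These summands increase with $n$ and exhaust $\Theta(\sigma)$. Each strict increase produces a new irreducible quotient. Hence the sequence is stationary, and $\Theta(\sigma)$ has finite length. ∎

## 6. Appendix

We describe here some standard equations of the minimal orbit, in the integral form needed above. For $x\in\mathfrak e^*$ and a root $\gamma$, write $x_\gamma=x(e_{-\gamma})$. This is the coordinate of $x$ along the weight $\gamma$.

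**Lemma 6.1.** *Let $\mu$ be a sum of two orthogonal roots. There is a quadratic form*
$$q_\mu=\sum\pm\,x_\gamma x_\delta,$$
*summed over the unordered pairs of roots with $\gamma+\delta=\mu$, which has the following properties. It vanishes on the minimal coadjoint orbit in characteristic zero. It is invariant under the root subgroups whose roots are orthogonal to $\mu$. Representatives of the Weyl group in $E^\circ(\mathbb Z)$ permute the forms $q_\mu$ transitively, up to sign.*

**Proof.** The roots orthogonal to a given root form an irreducible system, of type $A_5$ or $D_6$. So all pairs of orthogonal roots are conjugate, and we may assume that $\mu$ is dominant.

Grade $\mathfrak e$ by $\mu$. The part of degree zero has type $D_4$ in $E_6$, and type $D_5\times A_1$ in $E_7$. The extreme degrees are $\pm2$, and the roots of degree 2 are exactly those occurring in the sum. Their root spaces form the vector representation of $D_4$ or $D_5$. Let $q_\mu$ be given by the invariant quadratic form. The Weyl group of $D_4$ or $D_5$ permutes its monomials transitively up to sign, so we may normalize the coefficients to be $\pm1$.

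In $S^2\mathfrak e$, the element $q_\mu$ is a lowest weight vector of weight $-\mu$. In characteristic zero, the quadratic functions on the minimal orbit form the irreducible representation of highest weight twice the highest root. Since $\mu$ is not that weight, $q_\mu$ vanishes on the orbit. ∎

Group the monomials of $q_\mu$ according to the $S$-weights of their two factors. Each group is invariant under the root subgroups of $L$ whose roots are orthogonal to $\mu$. In the cases below, this invariance determines the relative signs. Let $a\in J$ be the component of $x$ of weight $\alpha$, and let $i,j,k,l$ denote distinct indices. Up to an overall sign, the following expressions occur.

*The part of weights $(\alpha,\alpha)$, for $\mu|_S=2\alpha$:*
$$a^{ij}a^{kl}-a^{ik}a^{jl}+a^{il}a^{jk}\quad(E_7),\qquad\text{a minor of order 2 of } a\quad(E_6).\tag{6.1}$$
All the components of $a^\#$ arise in this way.

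*The part of weights $(\alpha,0)$, for suitable $\mu$ with $\mu|_S=\alpha$:*
$$a^{ij}X^k_l+a^{jk}X^i_l+a^{ki}X^j_l\quad(E_7),\qquad a^{is}X^j_k-a^{js}X^i_k\quad(E_6).\tag{6.2}$$
In type $E_6$, the indices $i,j,k$ refer to either natural module, and $s$ is any index of the other one.

*The part of weights $(0,0)$, for $\mu$ a sum of two orthogonal roots of $L$:*
$$X^i_kX^j_l-X^i_lX^j_k\quad(E_7),\qquad x_\gamma x_\delta\quad(E_6).\tag{6.3}$$
In type $E_6$, $\gamma$ and $\delta$ are arbitrary roots of the two different factors of $L$.

The formulas for $-\alpha$ are obtained by passing to the dual natural modules.
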